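\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newcommand{\M}{{\bf M}}
\newcommand{\cC}{{\mathcal C}}
\newcommand{\cP}{{\mathcal P}}
\newcommand{\cT}{{\mathcal T}}
\newcommand{\cV}{{\mathcal V}}
\newcommand{\bL}{{\bf L}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\fd}{fd}
\DeclareMathOperator{\pd}{pd}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\md}{mod}

\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{corollary}[proposition]{Corollary}
\newtheorem{theorem}[proposition]{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[proposition]{Definition}
\newtheorem{example}[proposition]{Example}
\numberwithin{equation}{section}

\begin{document}

\title[Corings over regular algebras]{Corings over regular algebras.\\~\\
{\em Galois descent, Gorenstein algebras, and Maschke and Frobenius-type
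properties.}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Given an algebra $B$ over a field we ask when $B$ is the algebra of
coinvariants of a faithfully flat Galois coring over an algebra $A$ of
finite homological dimension. The answer is that this happens precisely
when $B$ is Gorenstein. With no finiteness assumptions on $B$, the least
weak global dimension of a left and right faithfully flat extension of $B$
equals the Gorenstein weak global dimension of $B$. If $B$ is
finite-dimensional and Gorenstein, then $A$ can be chosen
finite-dimensional and directed. We also prove that, over any algebra, the
modules which become finitely generated projective over some such
faithfully flat extension are exactly the totally reflexive modules of
Auslander and Bridger.
\end{abstract}
\maketitle

\section{Introduction}
Corings, introduced by M.\ Sweedler in \cite{Swe:pre}, are the language of
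non-commutative descent. If $B\to A$ is a faithfully flat ring extension,
then $A\otimes_BA$ is a Galois $A$-coring in the sense of T.\ Brzezi\'nski,
and its comodules are the same as $B$-modules
\cite[Theorem~5.6]{Brz:str}. Faithfully flat Hopf-Galois and
coalgebra-Galois extensions are special cases. In geometric terms $A$ is a
chart of the space described by $B$, and one would like the chart to be
regular. For instance, smooth non-commutative spaces are presented by
corings over smooth algebras in \cite{KonRos:non}, and the homological
algebra of corings is developed in \cite{Pos:hom} over base rings of finite
homological dimension. In commutative algebra only regular rings have
regular charts. The same holds for non-commutative rings if the coring is
coseparable, by the Maschke-type theorem \cite[Corollary~3.8]{Brz:str}. It
does not hold in general, as the extension $k[x]/(x^2)\subset M_2(k)$
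shows. Thus one is led to two basic questions. Which algebras are locally
regular for faithfully flat descent? Which modules are locally finitely
generated projective? In this paper we answer both questions for algebras
over a field. The locally regular algebras are the Gorenstein algebras, and
the locally finitely generated projective modules are the totally reflexive
modules.

In Section~2 we define a {\em cover} as a left and right faithfully flat
extension, and construct covers from bimodules. In Section~3 we show that
every algebra has a cover over which all its totally reflexive modules
become projective, and that no other module becomes finitely generated
projective over any cover (Theorem~\ref{thm.mod}). In Section~4 we prove
that the Gorenstein weak global dimension of any algebra is the least weak
global dimension of its covers, and obtain a similar result for the global
dimension (Theorem~\ref{thm.main}). This characterises noetherian
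Gorenstein algebras by a Frobenius-type property of corings, and measures
exactly the failure of the Maschke-type theorem. The covers used in these
two sections are large. In Section~5 we show by a different method that a
finite-dimensional algebra is Gorenstein if and only if it has a {\em
finite-dimensional} cover of finite global dimension
(Theorem~\ref{thm.fin}). Up to Morita equivalence, an algebra of
self-injective dimension $d\geq1$ is covered by a quotient of the path
algebra of a quiver with $d(d+1)$ vertices and no oriented cycles.
Section~6 contains comments on the hypotheses and two remaining questions.

The fact that Gorenstein conditions descend along faithfully flat
extensions is well known in various forms (see e.g.\
\cite[Lemma~4.1]{ArdBod:mod}). The content of our theorems lies in the
converse statements, that is, in the existence of covers. The closest
earlier results known to us are of two kinds. First, finiteness of the
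Gorenstein dimension of a group is detected by an embedding of the trivial
module in a {\em characteristic module} of finite projective dimension
\cite{CorKro:com} \cite{BahDem:gor} \cite{Ren:gor}. The bimodule in
Lemma~\ref{lem.N} is an analogue of such a module, and of the hulls of
\cite{AusBuc:hom}. Second, Koenig, K\"ulshammer and Ovsienko
\cite{KoeKul:qua} characterise quasi-hereditary algebras by means of
corings over directed algebras (see \cite{BrzCon:com} for the relation to
Frobenius corings). Theorem~\ref{thm.fin} is a characterisation of this
type for Gorenstein algebras, and the idea of encoding filtered modules by
a directed algebra is taken from their work.

Our conventions are as follows. Throughout, $k$ is a field, algebras are
non-zero, associative and unital $k$-algebras, and $k$ acts centrally on
bimodules. We write $\otimes$ for $\otimes_k$ and $D$ for $\Hom_k(-,k)$.
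Modules are right modules unless stated otherwise. The categories of right
$B$-modules and of right comodules of a coring $\cC$ are $\M_B$ and
$\M^\cC$. Flat, projective and injective dimensions are denoted by $\fd$,
$\pd$ and $\id$, and $M^*$ is the $B$-dual of a left or right $B$-module
$M$. A $(B,B)$-bimodule is {\em biflat} (resp.\ {\em biprojective}) if it
is flat (resp.\ projective) as a left module and as a right module. It is
{\em free} if it has the form $B\otimes V\otimes B$ for a vector space $V$.
Noetherian means left and right noetherian. A noetherian algebra $B$ is
{\em Gorenstein of dimension at most $n$} if $\id B_B\leq n$ and
$\id {}_BB\leq n$.

\section{New examples of Galois corings}
\begin{definition}
An algebra map $B\to A$ is called a {\em cover} of $B$ if it is injective
and $A/B$ is a biflat $(B,B)$-bimodule. The cover is {\em biprojective} if
$A/B$ is biprojective.
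\end{definition}

Equivalently, a cover is an algebra map which makes $A$ a faithfully flat
left and right $B$-module \cite[Chapter~I, \S3.5]{Bou:com}. In particular
$M\to M\otimes_BA$ is injective for every $M\in\M_B$. For a cover, the
canonical $A$-coring $\cC=A\otimes_BA$ is Galois, with the grouplike
$1\otimes_B1$ and the coinvariants $B$. By \cite[Theorem~5.6]{Brz:str},
\begin{equation}
-\otimes_BA:\M_B\to\M^\cC
\label{descent}
\end{equation}
is an equivalence of categories. It takes the right $B$-module $A$ to the
comodule $\cC$.

\begin{example}
Let $B$ be a finite-dimensional self-injective algebra, embedded in
$A=\End_k(B)$ by left multiplications. Then $A\cong B\otimes DB$ is a
projective generator on each side. Hence $B$ is covered by a matrix algebra.
\label{ex.self}
\end{example}

By a {\em pointed bimodule} we mean an exact sequence of $(B,B)$-bimodules
\begin{equation}
0\to B\to N\to G\to 0.
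\label{pointed}
\end{equation}
The image $e\in N$ of $1$ commutes with the elements of $B$. Let $T_B(N)$
be the tensor algebra of $N$ over $B$, and put
$$
A(N)=T_B(N)/(e-1).
$$
The next proposition belongs to the circle of universal constructions
studied in \cite{Ber:cop} \cite{BerDic:uni}.

\begin{proposition}
Let (\ref{pointed}) be a pointed bimodule with $G$ biflat, and let
$A=A(N)$.

(1) $B\to A$ is a cover. It is biprojective if $G$ is biprojective.

(2) For every $Y\in\M_A$ there is an exact sequence of $A$-modules
$$
0\to Y\otimes_BG\otimes_BA\to Y\otimes_BA\to Y\to 0,
$$
and similarly for left $A$-modules.
\label{prop.cover}
\end{proposition}
\begin{proof}
(1) We construct bimodules $A_0\subset A_1\subset\cdots$ with
$A_r/A_{r-1}\cong G^{\otimes_Br}$, together with surjective bimodule maps
$A_{r-1}\otimes_BN\to A_r$, $a\otimes_Bx\mapsto a\cdot x$, which extend one
another and satisfy $a\cdot e=a$. Start with $A_0=B$ and $A_1=N$. Given
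$A_r$, consider the bimodule map
$$
\delta:A_{r-1}\otimes_BG\to A_r\otimes_BN,\qquad
a\otimes_B\bar x\mapsto a\otimes_Bx-(a\cdot x)\otimes_Be,
$$
where $\bar x$ is the class of $x\in N$. It is well defined because
$a\cdot e=a$. Let $A_{r+1}$ be the cokernel of $\delta$, and let $a\cdot x$
be the class of $a\otimes_Bx$. Since $G$ is a flat left module, the sequence
$$
0\to A_r\to A_r\otimes_BN\to A_r\otimes_BG\to0
$$
is exact, and the composite of $\delta$ with its last map is the natural
injection $A_{r-1}\otimes_BG\to A_r\otimes_BG$. Therefore
$a\mapsto a\cdot e$ embeds $A_r$ in $A_{r+1}$ with the cokernel
$(A_r/A_{r-1})\otimes_BG$. By the definition of $\delta$, the new product
extends the previous one.

The union $\tilde A$ of the $A_r$ is thus a right $A$-module generated by
$1$. The rule $f(a\cdot x)=f(a)x$ inductively extends $B\to A$ to a
bimodule map $f:\tilde A\to A$. This map is right $A$-linear and $f(1)=1$,
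so it is inverse to the surjection $A\to\tilde A$, $a\mapsto1\cdot a$. Hence
$B\to A$ is injective, and $A/B$ has an exhaustive ascending filtration
with the quotients $G^{\otimes_Br}$, $r\geq1$. These are biflat, and they
are biprojective if $G$ is so.

(2) The kernel of the product map $A\otimes_BA\to A$ represents the functor
which sends an $(A,A)$-bimodule $U$ to the space of derivations $A\to U$
vanishing on $B$. Such derivations correspond to $(B,B)$-bimodule maps
$N\to U$ vanishing on $e$, i.e., to bimodule maps $G\to U$. This gives an
exact sequence
$$
0\to A\otimes_BG\otimes_BA\to A\otimes_BA\to A\to0
$$
of $(A,A)$-bimodules. It splits on either side, so it stays exact when
tensored with a left or right $A$-module.
\end{proof}

\section{Locally projective modules}
In this section $B$ is an arbitrary algebra. An unbounded complex $T$ of
finitely generated projective $B$-modules is {\em totally acyclic} if both
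$T$ and $T^*$ are exact. A module is {\em totally reflexive}, or of
G-dimension zero \cite{AusBri:sta}, if it is the cokernel of $T_1\to T_0$
for such a complex.

\begin{theorem}
Every algebra $B$ has a biprojective cover $B\to\hat B$ such that, for any
$M\in\M_B$, the following are equivalent:

(1) $M$ is totally reflexive.

(2) $M\otimes_B\hat B$ is a finitely generated projective $\hat B$-module.

(3) $M\otimes_BA$ is a finitely generated projective $A$-module for some
cover $B\to A$.
\label{thm.mod}
\end{theorem}

The cover is obtained by adjoining contracting homotopies to $B$. The
following lemma shows that this can be done without losing flatness.

\begin{lemma}
For every totally acyclic complex $T$ there is a pointed bimodule
$0\to B\to N_T\to G_T\to0$, with $G_T$ biprojective, which has the following
property. If an algebra map $B\to A$ extends to a $(B,B)$-bimodule map
$N_T\to A$, then $T\otimes_BA$ is a contractible complex of $A$-modules.
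\label{lem.homotopy}
\end{lemma}
\begin{proof}
Let $d$ be the differential of $T$. Define a complex $W$ of biprojective
bimodules by
$$
W_r=\bigoplus_{j-i=r}T_i^*\otimes T_j,\qquad
\partial(\phi\otimes t)=\phi\otimes dt+(-1)^r\phi d\otimes t
\quad\mbox{for }\phi\otimes t\in W_r.
$$
Here $B$ acts from the left on $T_i^*$ and from the right on $T_j$. As $T$
and $T^*$ are exact, they have $k$-linear contracting homotopies $s$ and
$s'$. The maps given on $W_r$ by
$$
\phi\otimes t\mapsto\phi\otimes s(t),\qquad
\phi\otimes t\mapsto(-1)^{r+1}s'(\phi)\otimes t
$$
are contracting homotopies of $W$. The first is left $B$-linear and the
second is right $B$-linear. Thus $G_T=\partial W_{-1}$ is a direct summand
of $W_{-2}$ on either side, so it is biprojective, and the sequence
$$
0\to W_0/\partial W_1\to W_{-1}\to G_T\to0
$$
is exact. The evaluation $W_0\to B$, $\phi\otimes t\mapsto\phi(t)$ is a
bimodule map which vanishes on $\partial W_1$. Pushing the sequence out
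along it we obtain $0\to B\to N_T\to G_T\to0$.

Suppose that $B\to A$ extends to $N_T$, and let $h:W_{-1}\to N_T\to A$ be
the composite. Then
\begin{equation}
h(\phi\otimes dt)+h(\phi d\otimes t)=\phi(t)1_A,\qquad
\forall\phi\in T_j^*,\ t\in T_j.
\label{homotopy}
\end{equation}
Since $T_{j+1}$ is finitely generated projective, $T_{j+1}\otimes_BA$ is
the module of left $B$-linear maps $T_{j+1}^*\to A$. Hence
$t\mapsto h(-\otimes t)$ defines a right $B$-linear map
$h_j:T_j\to T_{j+1}\otimes_BA$. Equation (\ref{homotopy}) reads
$h_{j-1}(dt)+(d\otimes_BA)(h_j(t))=t\otimes_B1$. The $A$-linear extensions
of the $h_j$ therefore contract $T\otimes_BA$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm.mod}]
Let $T$ run over a set of representatives of the isomorphism classes of
totally acyclic complexes. Push the direct sum of the sequences in
Lemma~\ref{lem.homotopy} out along the sum map $\bigoplus_TB\to B$. The
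result is a pointed bimodule $N$ with $N/B=\bigoplus_TG_T$. By
Proposition~\ref{prop.cover}, $\hat B=A(N)$ is a biprojective cover of $B$.

(1) $\Rightarrow$ (2). The map $B\to\hat B$ extends to each $N_T$. Thus
$M\otimes_B\hat B$ is the cokernel of a differential in a contractible
complex of finitely generated projective modules.

(2) $\Rightarrow$ (3) is obvious.

(3) $\Rightarrow$ (1). Let $\cV$ be the class of left or right $B$-modules
which become finitely generated projective over $A$. By faithful flatness,
every module in $\cV$ is finitely generated, and the kernel of a surjection
between modules in $\cV$ is in $\cV$. So every module in $\cV$ has a
resolution by finitely generated free modules. As $A_B$ is flat, there is a
natural isomorphism
\begin{equation}
A\otimes_BX^*\cong\Hom_A(X\otimes_BA,A)
\label{dual}
\end{equation}
for finitely presented $X\in\M_B$, and similarly for left modules. It
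follows that $M^*\in\cV$. It also follows that $M\to M^{**}$ becomes
bijective over $A$, and hence is bijective.

Take resolutions $P\to M$ and $Q\to M^*$ by finitely generated free
modules. By (\ref{dual}), the functor $A\otimes_B-$ takes the complex
$0\to M^*\to P^*$ to the $A$-dual of a split exact complex. Therefore
$0\to M^*\to P^*$ is exact, and for the same reason so is
$0\to M^{**}\to Q^*$. Splice $P$ and $Q^*$ along $M\cong M^{**}$. The
resulting complex is exact, and its dual is the splice of $Q$ and $P^*$,
which is exact too.
\end{proof}

Thus the G-dimension of Auslander and Bridger is the local projective
dimension.

\begin{corollary}
A $B$-module $M$ has a resolution of length at most $n$ by totally
reflexive modules if and only if, for some cover $B\to A$, the module
$M\otimes_BA$ has a resolution of length at most $n$ by finitely generated
projective $A$-modules.
\end{corollary}
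\begin{proof}
``$\Rightarrow$''. Apply the exact functor $-\otimes_B\hat B$.

``$\Leftarrow$''. The case $n=0$ is Theorem~\ref{thm.mod}. In general $M$
is finitely generated by faithful flatness, so there is an exact sequence
$0\to K\to B^m\to M\to0$. By Schanuel's lemma $K$ satisfies the hypothesis
with $n-1$ in place of $n$, and induction applies.
\end{proof}

\section{Gorenstein algebras and a Maschke-type theorem}
For an algebra $B$, let $w(B)$ be the supremum of the flat dimensions of
all injective left and right $B$-modules. Let $g(B)$ be the supremum of the
projective dimensions of injective modules and of the injective dimensions
of projective modules, again on both sides. Clearly $w(B)\leq g(B)$. The
first number is the Gorenstein weak global dimension of $B$, and the second
is the larger of its two Gorenstein global dimensions (cf.\
\cite{Emm:fin}), but only the definitions just given are used below. For
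noetherian $B$, a theorem of Iwanaga (see \cite[Section~9.1]{EnoJen:rel})
gives
\begin{equation}
w(B)=g(B)=\max\{\id B_B,\ \id{}_BB\}.
\label{iwanaga}
\end{equation}

\begin{theorem}
Let $B$ be any algebra.

(1) Let $n\geq0$. Then $w(B)\leq n$ if and only if $B$ has a cover of weak
global dimension at most $n$.

(2) Let $n\geq1$. Then $g(B)\leq n$ if and only if $B$ has a biprojective
cover of left and right global dimension at most $n$.
\label{thm.main}
\end{theorem}

We need two lemmas. The first collects standard facts.

\begin{lemma}
Let $w(B)\leq n$, and let $X$ be a left or right $B$-module which (a) has
finite flat dimension, or (b) has finite injective dimension, or (c) is a
direct product of copies of $B$. Then $\fd X\leq n$. If $g(B)\leq n$, then
also $\pd X\leq n$.
\label{lem.dim}
\end{lemma}
\begin{proof}
By symmetry we may take $X\in\M_B$.

(a) Suppose that $\fd X=m>n$. An embedding of a left module $Y$ in an
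injective module $E$ induces an injection $\Tor_m^B(X,Y)\to\Tor_m^B(X,E)=0$.
Thus $\Tor^B_m(X,-)=0$, a contradiction.

(b) A finite injective coresolution of $X$ shows that $\fd X$ is finite, so
(a) applies.

(c) The left module $(DB)^{(I)}$ is a direct sum of injective modules, so it
has flat dimension at most $n$. Its dual $(DDB)^I$ has finite injective
dimension, and hence flat dimension at most $n$ by (b). The inclusion
$B\to DDB$ is pure, and so is the product $B^I\to(DDB)^I$. Pure
monomorphisms induce injections on all $\Tor$ groups, whence
$\fd B^I\leq n$.

Finally let $g(B)\leq n$. A module $X'$ of finite projective dimension $m$
satisfies $\Ext_B^m(X',F)\neq0$ for some free $F$, so $m\leq n$. By
\cite[Proposition~6]{Jen:van}, if the finite projective dimensions of
modules over a ring are bounded, then every flat module has finite
projective dimension. Hence $\pd X$ is finite, and so at most $n$.
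\end{proof}

\begin{lemma}
Let $w(B)\leq n$, where $n\geq1$. There is a pointed bimodule
$0\to B\to N\to G\to0$ with $G$ biflat such that, for all $X\in\M_B$,

(1) $\fd(X\otimes_BN)\leq n$;

(2) if $\fd X$ is finite, then $X\otimes_BG$ is flat.

\noindent The same holds for left modules. If $g(B)\leq n$, then $G$ is
biprojective and the modules in (2) are projective.
\label{lem.N}
\end{lemma}
\begin{proof}
Call a bimodule $U$ {\em bounded} if there is an integer $c$ such that
$$
H_j(P\otimes_BU\otimes_BQ)=0,\qquad\forall j>c,
$$
whenever $P\to X$ and $Q\to Y$ are free resolutions of a right and of a
left module. If two terms of a short exact sequence of bimodules are
bounded, then so is the third. Free bimodules are bounded, with $c=0$,
because $k$ is a field. Taking $P=B$ or $Q=B$ one sees that a bounded
bimodule has finite flat dimension on each side.

We first show that the right dual of a free bimodule $B\otimes V\otimes B$
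is bounded. This dual is
$$
E=\Hom_k(B\otimes V,B),\qquad (b\cdot f\cdot b')(u)=bf(b'u).
$$
The functor $J=\Hom_k(B\otimes V,-)$ is exact and takes vector spaces to
injective right $B$-modules. For a finitely generated free right module
$P'$ there is a natural isomorphism of right modules
$$
P'\otimes_BE\to J(P'),\qquad p\otimes_Bf\mapsto(u\mapsto p\cdot f(u)).
$$
A free resolution $P\to X$ is a directed union of subcomplexes $P_\alpha$
with finitely generated free terms. Therefore
$$
H_j(P\otimes_BE)\cong\varinjlim_\alpha J(H_j(P_\alpha))
$$
is a direct limit of injective modules, and has flat dimension at most $n$.
Moreover $H_j(P\otimes_BE)=\Tor_j^B(X,E)$ vanishes for $j>n$ by
Lemma~\ref{lem.dim}~(c), since as a left module $E$ is a product of copies
of $B$. The spectral sequence
$$
\Tor_i^B(H_j(P\otimes_BE),Y)\Rightarrow H_{i+j}(P\otimes_BE\otimes_BQ)
$$
now shows that $E$ is bounded, with $c=2n$.

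Next we construct $N$. A resolution of $B$ by free bimodules splits as a
complex of right modules. Its right dual is therefore an exact sequence of
bimodules $0\to B\to E^0\to E^1\to\cdots$ with all $E^i$ bounded. Truncate
it to an exact sequence
$$
0\to B\to E^0\to\cdots\to E^{2n}\to C\to0.
$$
Then $C$ has finite flat dimension on each side. Choose a resolution
$F\to C$ by free bimodules, with the syzygies $C_0=C$ and
$C_{i+1}=\ker(F_i\to C_i)$. By Lemma~\ref{lem.dim}, the $C_i$ with $i\geq n$
are biflat, and they are biprojective if $g(B)\leq n$. Lift the identity of
$C$ to a chain map with the components $F_i\to E^{2n-i}$, $0\leq i\leq 2n$,
and $C_{2n+1}\to B$. Pushing $0\to C_{2n+1}\to F_{2n}\to C_{2n}\to0$ out
along the last component we obtain a pointed bimodule $N$ with $G=C_{2n}$.

The chain map is a quasi-isomorphism between two resolutions of $C$, so its
mapping cone is exact. The first map of this cone,
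$C_{2n+1}\to B\oplus F_{2n}$, has the cokernel $N$. Thus there is an exact
sequence
$$
0\to N\to E^0\oplus F_{2n-1}\to\cdots\to E^{2n-1}\oplus F_0\to E^{2n}\to0,
$$
and $N$ is bounded. Since $N$ is also biflat,
$$
H_j(P\otimes_BN\otimes_BQ)\cong\Tor^B_j(X\otimes_BN,Y)\cong
\Tor^B_j(X,N\otimes_BY).
$$
Hence $X\otimes_BN$ and $N\otimes_BY$ have finite flat dimension, and (1)
follows on both sides from Lemma~\ref{lem.dim}.

To prove (2), let $\fd X$ be finite. The functor $-\otimes_BC_n$ is exact
and preserves flat modules, so Lemma~\ref{lem.dim}~(a) applies to
$X\otimes_BC_n$. As the $C_i$ with $i\geq n$ are flat left modules, the
sequence
$$
0\to X\otimes_BG\to X\otimes_BF_{2n-1}\to\cdots\to X\otimes_BF_n\to
X\otimes_BC_n\to0
$$
is exact. Its $n$ middle terms are free. Therefore $X\otimes_BG$ is flat,
and it is projective if $g(B)\leq n$. The argument for left modules is the
same.
\end{proof}

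\begin{proof}[Proof of Theorem~\ref{thm.main}]
``$\Leftarrow$''. Let $B\to A$ be a cover. By symmetry it is enough to
consider right modules. An injective $B$-module $E$ is a direct summand of
$E\otimes_BA$. Since $A_B$ is flat, $\fd_BE\leq\fd_A(E\otimes_BA)$, which
gives the implication in (1). For a biprojective cover one obtains
$\pd_BE\leq\pd_A(E\otimes_BA)$ in the same way. In this case $B$ is a direct
summand of $A_B$. So for projective $P\in\M_B$ the evaluation at $1$,
$\Hom_B(A,P)\to P$, is surjective and hence splits. Injective $A$-modules
are injective over $B$ because ${}_BA$ is flat. Thus
$\id_BP\leq\id_A\Hom_B(A,P)$, which gives the implication in (2).

``$\Rightarrow$''. Let $n\geq1$, take $N$ as in Lemma~\ref{lem.N}, and put
$A=A(N)$. By Proposition~\ref{prop.cover}~(1) this is a cover, which is
biprojective if $g(B)\leq n$. For any $Y\in\M_A$, the $B$-linear map
$Y\to Y\otimes_BN$, $y\mapsto y\otimes_Be$ is split by the action of $N$ on
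$Y$. By Lemma~\ref{lem.N}, $\fd_BY\leq n$ and $Y\otimes_BG$ is a flat
$B$-module. Therefore, in the sequence of Proposition~\ref{prop.cover}~(2),
the first term is a flat $A$-module and the second has flat dimension at
most $n$. Hence $\fd_AY\leq n$. If $g(B)\leq n$, then $\pd_BY\leq n$ by
Lemma~\ref{lem.dim} and $Y\otimes_BG$ is projective, so the same sequence
gives $\pd_AY\leq n$. Left modules are treated likewise.

It remains to consider $w(B)=0$. Embed $B$ in $A=\End_k(B)$ by left
multiplications. Then $A$ is a product of copies of $B$ as a left module,
and it is injective as a right module. By Lemma~\ref{lem.dim}, $A$ is
biflat, and then so is $A/B$. The algebra $A$ is von Neumann regular, i.e.,
it has weak global dimension zero.
\end{proof}

Let $\cC$ be an $A$-coring which is flat as a left $A$-module. Then $\M^\cC$
is Abelian, the forgetful functor $\M^\cC\to\M_A$ is exact and faithful, and
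$-\otimes_A\cC$ is its right adjoint \cite[Lemma~3.1]{Brz:str}. If the
forgetful functor is Frobenius, as in \cite[Section~4]{Brz:str}, then
$-\otimes_A\cC$ is also its left adjoint, and so $\cC$ is a projective
generator of $\M^\cC$. This weak form of the Frobenius property
characterises Gorenstein algebras.

\begin{corollary}
For a noetherian algebra $B$ and $n\geq1$ the following are equivalent:

(1) $B$ is Gorenstein of dimension at most $n$.

(2) $B$ has a cover of right global dimension at most $n$.

(3) $\M_B$ is equivalent to $\M^\cC$ for a coring $\cC$ over an algebra $A$
of right global dimension at most $n$, such that $\cC$ is a flat left
$A$-module and a projective generator of $\M^\cC$.
\label{cor.noeth}
\end{corollary}
\begin{proof}
(1) $\Rightarrow$ (2) follows from Theorem~\ref{thm.main} and
(\ref{iwanaga}), and the cover can be taken biprojective. For such a cover
$A$ is a projective generator of $\M_B$, so the equivalence (\ref{descent})
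proves (1) $\Rightarrow$ (3). The implication (2) $\Rightarrow$ (1) follows
from Theorem~\ref{thm.main}~(1) and (\ref{iwanaga}).

(3) $\Rightarrow$ (1). The functor $-\otimes_A\cC$ is exact. It preserves
injectives, since it has an exact left adjoint, and it preserves
projectives, since $\cC$ is projective. So each comodule $X\otimes_A\cC$ has
projective and injective dimension at most $n$. An injective comodule $E$
is a direct summand of $E\otimes_A\cC$ via the coaction. A projective
comodule is a direct summand of some $A^{(I)}\otimes_A\cC$. Consequently
$\id B_B\leq n$ and $\pd(DB)_B\leq n$. Finally,
$D\Ext_B^{n+1}(Y,B)\cong\Tor^B_{n+1}(DB,Y)=0$ for all finitely generated
left modules $Y$, whence $\id{}_BB\leq n$.
\end{proof}

For a coseparable $A$-coring, a comodule which is projective over $A$ is a
projective comodule \cite[Corollary~3.8]{Brz:str}. We can now say what
replaces this statement for regular covers. Recall from \cite{EnoJen:rel}
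that a module is {\em Gorenstein projective} if it is a cokernel in an exact
complex of projective modules which stays exact under $\Hom_B(-,P)$ for all
projective $P$. It is {\em Gorenstein flat} if it is a cokernel in an exact
complex of flat modules which stays exact under $-\otimes_BE$ for all
injective left modules $E$.

\begin{corollary}{\rm\bf (Maschke-type theorem for a regular cover)}
Let $B\to A$ be a cover and let $M\in\M_B$.

(1) If $A$ has finite weak global dimension, then $M\otimes_BA$ is flat over
$A$ if and only if $M$ is Gorenstein flat.

(2) If the cover is biprojective and $A$ has finite left and right global
dimension, then $M\otimes_BA$ is projective over $A$ if and only if $M$ is
Gorenstein projective.
\label{cor.maschke}
\end{corollary}
\begin{proof}
(2) If $M$ is Gorenstein projective, then $M\otimes_BA$ is a syzygy of
arbitrarily high order, and hence is projective. Conversely, let
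$M\otimes_BA$ be projective over $A$. It is then projective over $B$. The
exact sequence
$$
0\to M\to M\otimes_BA\to M'\to0
$$
is split by the product of $A$ after applying $-\otimes_BA$, so
$M'\otimes_BA$ is projective too. Iterating, and splicing with a projective
resolution of $M$, we exhibit $M$ as a cokernel in an exact complex of
projective modules. By Theorem~\ref{thm.main} every projective $B$-module
$P$ has finite injective dimension, so this complex stays exact under
$\Hom_B(-,P)$.

(1) The same argument applies with flat modules in place of projective
ones. In the last step one uses the finiteness of $\fd E$ for injective left
modules $E$.
\end{proof}

By Theorem~\ref{thm.main}, Corollary~\ref{cor.maschke}~(2) is available for
every algebra with $g(B)$ finite. The Gorenstein projective modules over any
such algebra are therefore the $A$-projective comodules of a Galois coring
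over an algebra $A$ of finite global dimension.

\section{Finite Galois corings over directed algebras}
In this section $B$ is a finite-dimensional algebra, all modules are
finite-dimensional, and $\md B$ is the category of such right $B$-modules.
A finite-dimensional algebra is called {\em directed} if it is Morita
equivalent to a quotient of the path algebra of a finite quiver without
oriented cycles. If the quiver has $r$ vertices, then the global dimension
is at most $r-1$.

\begin{theorem}
For a finite-dimensional algebra $B$ the following are equivalent:

(1) $B$ is Gorenstein.

(2) $B$ is a subalgebra of a finite-dimensional directed algebra $A$ which
is a projective generator both as a left and as a right $B$-module.

(3) $B$ has a finite-dimensional cover of finite global dimension.

\noindent If $B$ is Gorenstein of dimension at most $d$, where $d\geq1$,
then $A$ in (2) can be chosen with $d(d+1)$ simple modules, and so of global
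dimension at most $d^2+d-1$.
\label{thm.fin}
\end{theorem}

We shall construct an exact functor from the modules over a directed algebra
to $\md B$ which preserves both projectives and injectives. This takes three
lemmas.

Let $(M_1,\ldots,M_r)$ be a list of $B$-modules. Define a category
$\cT=\cT(M_1,\ldots,M_r)$ as follows. An object $V$ consists of
finite-dimensional vector spaces $V_1,\ldots,V_r$ and a right $B$-module
structure on the vector space
$$
R(V)=\bigoplus_{i=1}^rV_i\otimes M_i
$$
such that, for all $v\in V_i$, $m\in M_i$ and $b\in B$,
\begin{equation}
(v\otimes m)\cdot b-v\otimes m\cdot b\in\bigoplus_{j>i}V_j\otimes M_j.
\label{triangular}
\end{equation}
A morphism $V\to V'$ is a family of linear maps $f_i:V_i\to V'_i$ such that
the induced map $R(f):R(V)\to R(V')$ is $B$-linear.

\begin{lemma}
The category $\cT$ is equivalent to $\md\Lambda$ for a directed algebra
$\Lambda$ with $r$ simple modules $S_1,\ldots,S_r$. The functor
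$R:\cT\to\md B$ is exact and $R(S_i)=M_i$. The object $S_1$ is injective and
$S_r$ is projective.
\label{lem.T}
\end{lemma}
\begin{proof}
Choose bases $\{b_p\}$ of $B$ and $\{m_{is}\}$ of $M_i$. A bilinear
operation satisfying (\ref{triangular}) has the form
$$
(v\otimes m_{is})\cdot b_p=v\otimes m_{is}\cdot b_p+
\sum_{j>i}\sum_t x^p_{is,jt}(v)\otimes m_{jt}
$$
for unique linear maps $x^p_{is,jt}:V_i\to V_j$. These maps form a
representation of the quiver with vertices $1,\ldots,r$ and with one arrow
$i\to j$ for each $i<j$ and each $(p,s,t)$. The unit and associativity
axioms say that certain linear combinations of paths of length one and two
act as zero, and the coefficients do not depend on $V$. A family $(f_i)$ is
a morphism precisely when it commutes with all the $x^p_{is,jt}$. Thus $\cT$
is the category of representations of a quiver with relations, in which $1$
is a source and $r$ is a sink. Exact sequences are those which are exact at
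each vertex, so $R$ is exact.
\end{proof}

From now on let $B$ be Gorenstein of dimension at most $d$, where $d\geq1$.
A module has finite projective dimension if and only if it has finite
injective dimension, and then both are at most $d$
\cite[Section~9.1]{EnoJen:rel}. Let $\cP$ be the class of such modules. We
write $\Omega Y$ for the kernel of a projective cover of $Y$.

Say that $X$ is {\em filtered} by a list $(L_1,\ldots,L_s)$ if it has
submodules
$$
X=X_1\supseteq X_2\supseteq\cdots\supseteq X_{s+1}=0
$$
such that $X_i/X_{i+1}$ is a direct sum, possibly empty, of copies of $L_i$.
Let $\langle L_1,\ldots,L_s\rangle$ be the class of direct summands of such
modules. It is closed under finite direct sums. By adding complements one
sees that it contains the middle term of any exact sequence
$0\to X'\to X\to X''\to0$ with $X''\in\langle L_1,\ldots,L_i\rangle$ and
$X'\in\langle L_{i+1},\ldots,L_s\rangle$. Put
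$$
K_0=DB,\qquad K_j=\Omega^j(DB)\oplus B\quad(1\leq j\leq d),
$$
and, for $0\leq t\leq d$, let $\bL_t$ be the list $(K_t,K_{t+1},\ldots,K_d)$.
All the $K_j$ are in $\cP$, and $K_d$ is a projective generator. Hence each
$\langle\bL_t\rangle$ contains all projective modules, while
$\langle\bL_d\rangle$ contains nothing else.

\begin{lemma}
(1) If $1\leq t\leq d$ and $Y\in\langle\bL_{t-1}\rangle$, then
$\Omega Y\in\langle\bL_t\rangle$.

(2) $\cP\subseteq\langle\bL_0\rangle$.
\label{lem.filter}
\end{lemma}
\begin{proof}
By the horseshoe lemma, $Y\in\langle L_1,\ldots,L_s\rangle$ implies
$\Omega Y\in\langle\Omega L_1,\ldots,\Omega L_s\rangle$. For $j<d$ the module
$\Omega K_j$ is a direct summand of $K_{j+1}$, and $\Omega K_d=0$. This
proves (1).

For (2) we show by induction on $s\leq d$ that $\id Y\leq s$ implies
$Y\in\langle K_0,\ldots,K_s\rangle$. This is clear for $s=0$. If $s>0$, take
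an exact sequence $0\to Y\to I\to Y'\to0$ with $I$ injective. Then
$Y'\in\langle K_0,\ldots,K_{s-1}\rangle$, so
$\Omega Y'\in\langle K_1,\ldots,K_s\rangle$. The pullback of $I\to Y'$ and a
projective cover $Q\to Y'$ gives an exact sequence
$0\to\Omega Y'\to Y\oplus Q\to I\to0$. As $I\in\langle K_0\rangle$, the claim
follows.
\end{proof}

Let $\bL$ be the concatenation of the lists $\bL_1,\bL_2,\ldots,\bL_d$, in
this order. It has $d(d+1)/2$ entries. The essential point of the next lemma
is that $\bL$ does not depend on the modules placed before it.

\begin{lemma}
Let $(M_1,\ldots,M_r)$ be any list of modules in $\cP$ which ends with
$\bL$. Then $R:\cT(M_1,\ldots,M_r)\to\md B$ preserves projectives.
\label{lem.proj}
\end{lemma}
\begin{proof}
Let $r_0<r_1<\cdots<r_d=r$ be such that $\bL_t$ occupies the positions
$r_{t-1}+1,\ldots,r_t$. Let $P$ be a projective object of $\cT$. Denote by
$P^{(t)}$ its quotient obtained by replacing $P_i$ with zero for all
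$i>r_t$, and put $Y_t=R(P^{(t)})$. We prove by induction that
$Y_t\in\langle\bL_t\rangle$. For $t=d$ this says that $R(P)$ is projective.

The module $Y_0$ is an iterated extension of the $M_i$. So it is in $\cP$,
and Lemma~\ref{lem.filter}~(2) applies. Now suppose that
$Y_{t-1}\in\langle\bL_{t-1}\rangle$, and let $\pi:Q\to Y_{t-1}$ be a
projective cover. By Lemma~\ref{lem.filter}~(1) there is a module $Z$ such
that $\Omega Y_{t-1}\oplus Z$ is filtered by $\bL_t$. Choose $k$-linear
splittings of this filtration and of the exact sequence
$$
0\longrightarrow\Omega Y_{t-1}\oplus Z\longrightarrow Q\oplus Z
\xrightarrow{(\pi,0)}Y_{t-1}\longrightarrow0.
$$
They identify $Q\oplus Z$ with $R(V)$ for an object $V$ of $\cT$ such that
$V_i=P_i$ for $i\leq r_{t-1}$ and $V_i=0$ for $i>r_t$. Under this
identification $(\pi,0)$ is the image under $R$ of the projection
$V\to P^{(t-1)}$.

Since $P$ is projective, the projection $P\to P^{(t-1)}$ lifts to a morphism
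$P\to V$, and the latter factors through $P^{(t)}$. Applying $R$ we find that
the projection $p:Y_t\to Y_{t-1}$ factors through $(\pi,0)$. Hence
$p=\pi\circ u$ for some $B$-linear map $u:Y_t\to Q$.

Let $X$ be the pullback of $p$ and $\pi$. The projection $X\to Y_t$ has the
section $y\mapsto(y,u(y))$, so $Y_t$ is a direct summand of $X$. On the other
hand $X\cong\ker p\oplus Q$, because $p$ is surjective and $Q$ is
projective. The module $\ker p$ is filtered by $\bL_t$, and
$Q\in\langle\bL_t\rangle$. Therefore $Y_t\in\langle\bL_t\rangle$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm.fin}]
(2) $\Rightarrow$ (3) holds because projective generators are faithfully
flat, and (3) $\Rightarrow$ (1) follows from Corollary~\ref{cor.noeth}.

(1) $\Rightarrow$ (2). Write $\bL=(L_1,\ldots,L_q)$, where $q=d(d+1)/2$. Let
$(L'_1,\ldots,L'_q)$ be the corresponding list for the Gorenstein algebra
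$B^{op}$. Put $r=2q$ and
$$
(M_1,\ldots,M_r)=(DL'_q,\ldots,DL'_1,L_1,\ldots,L_q).
$$
All these modules are non-zero. They are in $\cP$, since $D$ takes modules of
finite projective dimension to modules of finite injective dimension. By
Lemma~\ref{lem.proj}, $R$ preserves projectives.

For an object $V$, the left module $DR(V)=\bigoplus_iDV_i\otimes DM_i$
satisfies (\ref{triangular}) with the order of the indices reversed. Thus $D$
gives a duality, compatible with the functors $R$, between
$\cT(M_1,\ldots,M_r)$ and the category $\cT(DM_r,\ldots,DM_1)$ over $B^{op}$.
The second list consists of modules of finite projective dimension and ends
with $(L'_1,\ldots,L'_q)$. Lemma~\ref{lem.proj} for $B^{op}$ now shows that
$R$ also preserves injectives.

Identify $\cT$ with $\md\Lambda$ as in Lemma~\ref{lem.T}. Being exact and
$k$-linear, $R$ is isomorphic to $-\otimes_\Lambda\Sigma$, where
$\Sigma=R(\Lambda)$ is a finite-dimensional $(\Lambda,B)$-bimodule which is
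projective over $\Lambda$. As $S_i\otimes_\Lambda\Sigma\cong M_i\neq0$ for
all $i$, the left $\Lambda$-module $\Sigma$ is a generator. Let $A$ be its
endomorphism algebra, acting from the right. The action of $B$ on $\Sigma$
gives an algebra map $B\to A$. The functor
$-\otimes_\Lambda\Sigma:\md\Lambda\to\md A$ is an equivalence, and it
identifies $R$ with the restriction of scalars $\md A\to\md B$. In particular
$A$ is directed and has $d(d+1)$ simple modules.

The restriction of scalars preserves projectives and injectives, so $A_B$ is
projective and $(DA)_B$ is injective. It takes the projective module
corresponding to $S_r$ to $M_r=K_d$, which has $B$ as a direct summand. It
takes the injective module corresponding to $S_1$ to $M_1=DL'_q$, which has
$DB$ as a direct summand. Hence $A_B$ is a projective generator and $(DA)_B$
is an injective cogenerator. The latter means that ${}_BA$ is a projective
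generator. Generators are faithful, so $B\to A$ is injective.
\end{proof}

For $d=1$ the quiver has two vertices. Thus a finite-dimensional algebra is
Gorenstein of dimension at most one if and only if it has a
finite-dimensional cover which is Morita equivalent to the path algebra of a
generalised Kronecker quiver. Theorem~\ref{thm.fin} has content even when
$B$ has finite global dimension. Gorenstein projective $B$-modules are then
projective, so by Corollary~\ref{cor.maschke} every such algebra embeds in a
directed algebra $A$ with $\pd_A(M\otimes_BA)=\pd_BM$ for all $B$-modules
$M$.

\section{Comments on the hypotheses and outlook}
Non-commutativity of the covers is essential even if $B$ is commutative.
Indeed, if $B\to A$ is a faithfully flat ring map with central image, then
$$
\Tor^A_i(X\otimes_BA,A\otimes_BY)\cong\Tor_i^B(X,Y)\otimes_BA,
$$
so the weak global dimension of $B$ is at most that of $A$. By
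Corollary~\ref{cor.noeth}, once centrality is dropped, the commutative
noetherian algebras with a regular cover are all the Gorenstein algebras of
finite Krull dimension. The same formula shows that Theorem~\ref{thm.main}
does not extend to arbitrary rings: the ring ${\bf Z}/4$ is self-injective,
but it is central in each of its extensions.

Two questions are not settled here. A finite-dimensional Gorenstein algebra
of self-injective dimension $d\geq1$ has a cover of global dimension exactly
$d$ by Theorem~\ref{thm.main}, and a finite-dimensional cover of global
dimension at most $d^2+d-1$ by Theorem~\ref{thm.fin}. For $d\leq1$ there is
a finite-dimensional cover of global dimension $d$ (for $d=0$ see
Example~\ref{ex.self}). We do not know whether this remains true for
$d\geq2$. Secondly, the algebras $A(N)$ are close to tensor algebras, and our
construction does not preserve chain conditions. It would be interesting to
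determine which noetherian Gorenstein algebras have a noetherian cover of
finite global dimension.

\end{document}
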